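\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\sw}{\mathfrak{sw}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sign}{Sign}

\title{A division algorithm for zeta-functions of indefinite plumbed 3-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a negative definite plumbing tree, L\'aszl\'o and Szil\'agyi obtained the Seiberg--Witten invariants by dividing the zeta-function and counting the terms of the quotient with multiplicities. We remove the definiteness hypothesis. To every plumbing tree with non-zero determinant, and every $spin^c$-structure of the plumbed $4$-manifold, we attach an explicit Laurent polynomial whose coefficients add up to the normalized Seiberg--Witten invariant. This covers all graph manifolds which are rational homology spheres. We also deduce a surgery formula, and for negative definite trees we prove a cancellation theorem for the terms of higher multiplicity.
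\end{abstract}

\maketitle

\section{Introduction}

\subsection{} This article extends N\'emethi's division algorithm from links of normal surface singularities to all plumbed rational homology spheres.

The algorithm started with the one-variable formula of Braun and N\'emethi \cite{BN}. Building on \cite{NJEMS,LN}, L\'aszl\'o and Szil\'agyi \cite{LSz} defined a multivariable polynomial part $P_h$ of the zeta-function, whose value at $1$ is the normalized Seiberg--Witten invariant. The main theorem of \cite{LSzdiv} computes $P_h$ from a Euclidean quotient $P_h^+$ and a multiplicity function. The question left open there, whether $P_h^+(1)=P_h(1)$, was answered affirmatively by L\'aszl\'o, Nagy and N\'emethi \cite{LNNdual}. Further developments include the surgery formulae of \cite{LNNsurg} and the twisted duality of \cite{CLMN}.

All these results assume that the graph is negative definite. That assumption places the exponents of the zeta-function in the positive orthant, so that there are multivariable expansions at the origin and at infinity, with finite truncations. In general neither expansion exists. We will instead expand each factor in its own direction, and let the multiplicity function select the directions.

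\subsection{} Let $\Gamma$ be a plumbing tree with genera zero and \emph{arbitrary} Euler numbers. Write $\V$ for its vertices, $\delta_v$ for the valencies, $\mathcal E$ for the ends ($\delta_v=1$) and $\N$ for the nodes ($\delta_v\geq3$). Let $A$ be the negative of the intersection matrix and $\Sign(\Gamma)$ the signature of the intersection form. Our only hypothesis is that $\Gamma$ is \emph{nondegenerate}:
$$d:=\det A\neq0 .$$
Equivalently, the plumbed $3$-manifold $M$ is a rational homology sphere. Every oriented graph manifold which is a rational homology sphere arises in this way \cite{Neu}.

We use the lattice $L=\Z\langle E_v\rangle$, its dual $L'=\Z\langle E_v^*\rangle$ with $(E^*_v,E_w)=-\delta_{vw}$, and $H=L'/L$. For $\beta\in L'$ write $\beta=\sum\beta_vE_v=\sum\beta_v^*E_v^*$ and $\bt^\beta=\prod t_v^{\beta_v}$. The entries of $A^{-1}$ are $\nu_{vw}=-(E_v^*,E_w^*)$. The zeta-function
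$$f(\bt)=\prod_{v\in\V}(1-\bt^{E^*_v})^{\delta_v-2}$$
is the sum of its equivariant parts $f_h$, $h\in H$. Let $K$ be the canonical class. For $x\in L'$ we consider the normalized Seiberg--Witten invariant
$$S_\Gamma(x):=-\frac{(K+2x)^2-\Sign(\Gamma)}{8}-\sw_{-[x]*\sigma_{can}}(M).$$

\subsection{}\label{ss:old} Suppose for a moment that $\Gamma$ is negative definite, and let $r_h$ be the representative of $h$ with $E$-coordinates in $[0,1)$. Then $S_\Gamma(r_h)$ is the invariant $\sw_h^{norm}(M)$ of \cite{LSzdiv}. The quotient $P^+_h(\bt_\N)$ consists of those terms of the expansion of $f_h$ at infinity which have $\beta_n\geq0$ for some node $n$, with $t_v=1$ for $v\notin\N$. By \cite{LSzdiv}, $P_h(\bt_\N)$ is obtained by taking each of these terms with a multiplicity $\fs(\beta)$. This multiplicity is the number of components of the subgraph spanned by $\{n:\beta_n\geq0\}$ in the orbifold graph $\Gamma^{orb}$, whose vertices are the nodes and whose edges are the strings joining them. (The formula of \cite{LSzdiv} counts in each component the node nearest to a base node.)

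\subsection{The general algorithm}\label{ss:alg}
Let $\Gamma$ be nondegenerate with at least two vertices; the one-vertex graph is included in \ref{ss:quot}. Fix any $x\in L'$. For $\beta\in x+L$ set
$$p_\beta:=(-1)^{\#\{e\in\mathcal E\,:\,\beta^*_e<0\}}\prod_{v\notin\mathcal E}(-1)^{\beta_v^*}\binom{\delta_v-2}{\beta^*_v}.$$
This is the coefficient of $\bt^\beta$ when each factor of $f$ is expanded in the direction in which $\beta$ can occur.

Put $\epsilon_v=1$ if $\beta_v\geq x_v$, and $\epsilon_v=-1$ otherwise. For a vertex $v$ and an end $e$ put $\eta^v_e=\epsilon_v\sgn\nu_{ve}$ if $\nu_{ve}\neq0$. If $\nu_{ve}=0$, the sign $\eta^v_e$ is supplied by the rule of \ref{ss:dir}--\ref{ss:quot}. For $U\subset\V$ let
$$\fs^v_U(\beta)=\begin{cases}1&\text{if every end $e\in U$ satisfies }\ \beta_e^*<0\Leftrightarrow\eta^v_e=1,\\ 0&\text{otherwise,}\end{cases}$$
and let $\fs^v=\fs^v_\V$. Deleting an edge $uv$ leaves two subtrees $B\ni u$ and $C\ni v$. Let $d_B,d_C$ be the corresponding principal minors of $A$, and set
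$$\fs^{u,v}=\begin{cases}\fs^u+\fs^v-\fs^u_B\,\fs^v_C&\text{if } d\,d_Bd_C>0\quad(\text{edge of the \emph{first kind}}),\\ \fs^v_B\,\fs^u_C&\text{if } d\,d_Bd_C\leq0\quad(\text{edge of the \emph{second kind}}).\end{cases}$$
The \emph{multiplicity function} is
$$\fs_x:=\sgn(d)\Big(\sum_{uv\text{ edge}}\fs^{u,v}-\sum_{v\in\V}(\delta_v-1)\,\fs^v\Big).$$

\begin{thm}\label{thm:main}
For every nondegenerate plumbing tree $\Gamma$ and every $x\in L'$, the sum
$$P_x(\bt):=\sum_{\beta\in x+L}\fs_x(\beta)\,p_\beta\,\bt^\beta$$
is a Laurent polynomial. It satisfies $P_{-K-x}(\bt)=\bt^{-K-E}P_x(\bt^{-1})$, where $E=\sum_vE_v$, and
$$P_x(1)=-\frac{(K+2x)^2-\Sign(\Gamma)}{8}-\sw_{-[x]*\sigma_{can}}(M).$$
\end{thm}

No condition is imposed on proper subgraphs, whose determinants may vanish. The sums $P^v_x=\sum\fs^v(\beta)p_\beta\bt^\beta$ and $P^{u,v}_x=\sum\fs^{u,v}(\beta)p_\beta\bt^\beta$ are finite as well. They replace the one- and two-variable quotients of \cite{LSz}, and they are the correction terms of a surgery formula.

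\begin{thm}\label{thm:surg}
Let $J$ be a non-empty subtree of a nondegenerate tree $\Gamma$, with valencies $\delta_{v,J}$. If the components $\Gamma_i$ of $\Gamma\setminus J$ are nondegenerate, then for all $x\in L'$
$$S_\Gamma(x)-\sum_iS_{\Gamma_i}(x)=\sgn(d)\Big(\sum_{uv\text{ edge of }J}P_x^{u,v}(1)-\sum_{v\in J}(\delta_{v,J}-1)P^v_x(1)\Big).$$
\end{thm}

Here and below, an invariant of a subgraph $T$ is evaluated at $x$ through the restriction $\sum_{v\in T}x_v^*E_v^*(T)$. For negative definite graphs such formulae are due to \cite{BN,LNNsurg}. The case $J=\{v\}$ is also akin to the knot surgery formulae of \cite{OS,Nic}.

\subsection{Comparisons} If $\Gamma$ is negative definite and $x=r_h$, then $P_x(\bt_\N)$ is the polynomial part of \cite{LSz}, and $\fs_x$ is the multiplicity of \cite{LSzdiv} (Proposition \ref{prop:def}). For general $x$, mixed expansions and negative multiplicities appear already in the definite case. In \ref{ss:ex} we apply the algorithm to a manifold which has no definite plumbing tree in either orientation.

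For negative definite graphs, Theorem \ref{thm:cancel} shows that the terms of higher multiplicity cancel as soon as the variables of certain side branches are set equal to $1$. This contains both the bamboo theorem of \cite{LSzdiv} and the identity $P_h^+(1)=\sw_h^{norm}(M)$ of \cite{LNNdual}.

Several ingredients come from earlier work. The combination `edges minus vertices' is that of \cite{LSz}. Passing through the torsion and the Casson--Walker invariant is the strategy of \cite{BN}, whose determinantal identities reappear in \ref{ss:res}. The series of \ref{ss:branch} is a combinatorial model of Turaev's torsion of a manifold with torus boundary \cite{Tbook}.

\section{Preliminaries}

\subsection{Rooted trees and determinants}\label{ss:rooted}
Write $a_w=A_{ww}$. For a full subgraph $T$ let $A_T$ be the corresponding submatrix and $d_T=\det A_T$, with $d_\emptyset=1$. The standard basis of $\Z^T$ is $\{e_w\}$. We identify $L'$ with $\Z^\V$ by $\beta\mapsto\beta^*$, so that $E_w$ becomes $Ae_w$.

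Let $(T,u)$ be a tree with root $u$. Denote by $T_1,\dots,T_k$ the components of $T\setminus u$, rooted at the neighbours $u_i$ of $u$, and set
$$d_i=d_{T_i},\qquad d'_T=\prod_id_i,\qquad \pi_i=\prod_{j\neq i}d_j .$$
Then $d_T=a_ud'_T-\sum_i\pi_id'_{T_i}$. We call $(T,u)$ \emph{admissible} if $(d_T,d'_T)\neq(0,0)$. In that case the last formula shows that every $T_i$ is admissible and that at most one $d_i$ vanishes. \emph{We always number the $T_i$ so that $d_i\neq0$ for $i>1$.}

In particular, a nondegenerate $\Gamma$ is admissible for any root, and so are the two sides $(B,u)$ and $(C,v)$ of any edge. These satisfy
\begin{equation}\label{eq:edge}
d=d_Bd_C-d'_Bd'_C .
\end{equation}

The $u$-th row of the adjugate of $A_T$ has entries $m_w=d_{T\setminus[u,w]}$, where $[u,w]$ is the path from $u$ to $w$ (cf. \cite{EN}). Thus $m_u=d'_T$, and $m_w=\pi_i\,m_w(T_i)$ for $w\in T_i$. For $b\in\Z^T$ define $\deg b=\sum_wm_wb_w$. Then $\deg(A_T\ell)=d_T\ell_u$.

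\subsection{Seiberg--Witten invariants}\label{ss:sw}
The adjunction formulae give $K=-E-\sum_w(\delta_w-2)E_w^*$. The structure $\sigma_{can}$ is the restriction to $M$ of the $spin^c$-structure of the plumbed $4$-manifold with $c_1=-K$. We follow the sign conventions of \cite{BN,NJEMS}.

\subsubsection{} By Nicolaescu's theorem \cite{Nic}, every oriented rational homology sphere satisfies $\sw_\sigma=\lambda/|H|-\mathcal T_\sigma$. Here $\lambda$ is the Casson--Walker invariant in Lescop's normalization, and $\mathcal T_\sigma$ is the coefficient of the neutral element in the sign-refined Reidemeister--Turaev torsion. In terms of the Fourier coefficients $\widehat{\mathcal T}(\chi)$ of the torsion of $(M,\sigma_{can})$, indexed by the characters of $H$, this reads
\begin{equation}\label{eq:nic}
-\sw_{-[x]*\sigma_{can}}(M)=-\frac{\lambda}{|H|}+\frac1{|H|}\sum_{\chi\neq1}\chi(-x)\widehat{\mathcal T}(\chi).
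\end{equation}
Write $\chi_w=\chi(E^*_w)$ and $\gamma_\Gamma=\sum_w\big((\delta_w-2)\nu_{ww}-a_w\big)$. If $\Gamma$ is \emph{negative definite}, then by \cite[\S5]{NN} (see also \cite[\S3]{BN})
\begin{equation}\label{eq:known}
-\frac{\lambda}{|H|}+\frac{\Sign(\Gamma)}8=\frac{\gamma_\Gamma}{24},\qquad
\widehat{\mathcal T}(\chi)=\lim_{t\to1}\prod_w(1-\chi_wt^{d\nu_{vw}})^{\delta_w-2}\quad\text{if }\chi_v\neq1 .
\end{equation}

\subsubsection{} The manifold $M$ is obtained by surgery, with framings $-a_w$, on an oriented link in $S^3$ which depends only on the undecorated tree. We use the general surgery formulae only through their dependence on the framings. Fix the undecorated tree and let $a=(a_w)$ vary subject to $d\neq0$.

\smallskip
(P1) \emph{The function $d\cdot\big(\lambda/|H|-\Sign(\Gamma)/8\big)$ is a polynomial in $a$.}

\smallskip
(P2) \emph{Fix roots of unity $\chi_w$, not all equal to $1$, with $\chi_w^n=1$. Let $a$ vary in a class modulo $n\Z^\V$ on which $E_w^*\mapsto\chi_w$ defines a character of $H$. Then $\sgn(d)\widehat{\mathcal T}(\chi)$ is a polynomial in $a$.}

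\smallskip
Property (P1) is read off from Lescop's global surgery formula \cite[\S1.4]{Les}. For integral surgeries it expresses $\lambda-|H|\Sign(\Gamma)/8$ as the sign of the determinant of the linking matrix times a polynomial in the framings.

Property (P2) is read off from Turaev's surgery formula \cite[VIII.2]{Tbook}, \cite[(9.2.a)]{Tsurg}. Once the charge and the values of $\chi$ on the meridians are fixed, the framings enter that formula only through determinants whose entries are affine in $a$. The charge of $\sigma_{can}$ is $(\delta_w-1)_w$ by \cite[Claim 3.1]{DM}, so it is independent of $a$. The homology orientation used in the formula differs from the canonical one by $\sgn(d)$ times a sign depending only on $|\V|$ \cite[Appendix 2]{Tsurg}.

\subsection{One-variable expansions} For $n\in\Z$ let $c_n^+(j)$ and $c_n^-(j)$ be the coefficients of $y^j$ in the expansions of $(1-y)^n$ at infinity and at the origin respectively. We call these the expansions \emph{in direction} $+1$ and $-1$. They agree if $n\geq0$. Put $\epsilon(j)=1$ for $j\geq0$ and $\epsilon(j)=-1$ for $j<0$. Then
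\begin{equation}\label{eq:c}
c^\eta_{-1}(j)=\frac{\epsilon(j)-\eta}2,\qquad \sum_ic^\eta_{-1}(i)\,c^\eta_n(j-i)=c^\eta_{n-1}(j),\qquad c_n^{-\eta}(n-j)=(-1)^nc_n^\eta(j).
\end{equation}
Moreover, $c^\eta_n(j)\neq0$ implies $\eta j\leq\max(n,0)$.

\section{Mixed expansions and the quotients}

In this section we construct the polynomials and prove a recursion for their values at $1$. The arguments are purely combinatorial.

\subsection{Directions}\label{ss:dir}
Let $(T,u)$ be admissible, $s=\pm1$ and $\ell\in\Z^T$. We define \emph{directions} $\eta_w=\pm1$, $w\in T$, recursively. Set
\begin{equation}\label{eq:rule}
\eta_u=\begin{cases}s\,\sgn d'_T&\text{if }d'_T\neq0,\\ -\epsilon(\ell_{u_1})&\text{if }d'_T=0,\end{cases}
\qquad\quad
s_i=\begin{cases}\eta_u\sgn d_i&\text{if }d_i\neq0,\\ s\,\sgn\pi_i&\text{if }d_i=0,\end{cases}
\end{equation}
and use on $T_i$ the directions given by $(T_i,u_i)$, $s_i$ and $\ell|_{T_i}$.

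The directions do not depend on $\ell_u$. One has $s_i=s\,\sgn\pi_i$ whenever $\pi_i\neq0$, hence by induction
\begin{equation}\label{eq:sm}
s\,m_w=\eta_w|m_w|\qquad(w\in T).
\end{equation}

\begin{lemma}\label{lem:fin}
Fix $s$, $b^0\in\Z^T$ and $N\geq0$. Let $\Omega$ be the set of $\ell\in\Z^T$ for which $b=b^0+A_T\ell$ satisfies $\eta_wb_w\leq N$ for all $w$. Then:
\begin{enumerate}
\item[(a)] $s\deg b\leq N\sum|m_w|$ on $\Omega$, so $s\,d_T\ell_u$ is bounded above;
\item[(b)] $\Omega$ has finitely many elements with a given value of $\ell_u$;
\item[(c)] if $d_T\neq0$, then $\Omega$ has finitely many elements with $\epsilon(\ell_u)=s\,\sgn d_T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) follows from (\ref{eq:sm}), and (c) follows from (a) and (b). We prove (b) by induction. Fix $\ell_u$ and one of the two possible values of $\eta_u$.

If $d_i\neq0$, then (a) for $T_i$ bounds $s_id_i\ell_{u_i}=|d_i|\eta_u\ell_{u_i}$ from above. If $d_1=0$, then $\eta_u\ell_{u_1}\leq0$ by (\ref{eq:rule}). On the other hand, $b_u$ is a constant minus $\sum_i\ell_{u_i}$, so $\eta_ub_u\leq N$ bounds $\sum_i\eta_u\ell_{u_i}$ from below. Hence every $\ell_{u_i}$ is bounded, and we apply (b) to the $T_i$.
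\end{proof}

Let $n_w+1$ be the number of children of $w$ in $(T,u)$, and define
$$\omega^s_T(b,\ell)=\prod_{w\in T}c_{n_w}^{\eta_w}(b_w).$$
If $T$ is a side of an edge of $\Gamma$, then $n_w=\delta_w-2$ for all $w\in T$. For $(T,u)=(\Gamma,v)$ the same holds except at the root, where $n_v=\delta_v-1$.

\subsection{The quotients}\label{ss:quot}
Let $\beta=x+\ell$ with $\ell=\sum\ell_wE_w\in L$, so that $\beta^*=x^*+A\ell$ and $\epsilon_v=\epsilon(\ell_v)$. We define $\eta^v_w$ as the directions given by $(\Gamma,v)$, $s=\epsilon_v\sgn d$ and $\ell$. By (\ref{eq:sm}), $\eta_w^v=\epsilon_v\sgn\nu_{vw}$ if $\nu_{vw}\neq0$, in agreement with \ref{ss:alg}. Put
$$W^v_U(\beta)=\prod_{w\in U}c^{\eta^v_w}_{\delta_w-2}(\beta^*_w),\qquad W^v=W^v_\V .$$
Set $W^{u,v}=W^u+W^v-W^u_BW^v_C$ for an edge of the first kind, and $W^{u,v}=W^v_BW^u_C$ for an edge of the second kind. By (\ref{eq:c}), $W^v(\beta)=\fs^v(\beta)p_\beta$ and $W^{u,v}(\beta)=\fs^{u,v}(\beta)p_\beta$. So these are the coefficients of $P_x^v$ and $P_x^{u,v}$, and
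\begin{equation}\label{eq:P}
P_x=\sgn(d)\Big(\sum_{uv}P_x^{u,v}-\sum_v(\delta_v-1)P_x^v\Big).
\end{equation}
In this form the definition also covers the one-vertex graph. By Lemma \ref{lem:fin}(c), each $P^v_x$ is a Laurent polynomial. We write
$$q^v_\Gamma(x)=\sgn(d)\,P^v_x(1),$$
and we set $q^v_T=0$ if $d_T=0$.

\begin{remark}\label{rk:div}
Suppose that $\nu_{ve}\neq0$ for all ends $e$. Then $P_x^v$ consists of the terms with $\beta_v\geq x_v$ in the expansion of $f_{[x]}$ at $t_v=\infty$, and the terms with $\beta_v<x_v$ in its expansion at $t_v=0$. Hence it is the quotient of a division: it is the unique Laurent polynomial such that $\bt^{-x}(f_{[x]}-P^v_x)$ is regular at $t_v=0$ and has negative degree in $t_v$.
\end{remark}

\subsection{Summation over a branch}\label{ss:branch}
For admissible $(T,u)$ let
$$G_T=\Z^T/\Z\langle A_Te_w:w\neq u\rangle ,$$
and let $\xi_T,\mu_T\in G_T$ be the classes of $e_u$ and $A_Te_u$. The map $\deg$ descends to $G_T$, with $\deg\xi_T=d'_T$ and $\deg\mu_T=d_T$. In particular some $m_w$ is non-zero. Since the $\pm m_w$ are the maximal minors of the relation matrix, $G_T$ has rank one and $\deg$ has finite fibres. The natural maps $G_{T_i}\to G_T$ send $\mu_{T_i}$ to $\xi_T$. We denote by $X^g$ the monomial of $g\in G_T$.

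By Lemma \ref{lem:fin}, the sum
$$\tau^s_T(b)=\sum_{\ell\in\Z^T,\ \ell_u=0}\omega_T^s(b+A_T\ell,\ell)$$
is finite, and $s\deg$ is bounded above on the support of $\tau^s_T$.

\begin{lemma}\label{lem:sum}
{\rm(a)} The function $\tau^s_T$ descends to $G_T$, and $\tau_T^--\tau^+_T\equiv1$.

{\rm(b)} Put $F^s_T=\sum_{g}\tau_T^s(g)X^g$. Then $\partial_T(g):=(1-X^g)F_T^s$ is independent of $s$ and lies in $\Z[G_T]$.

{\rm(c)} Put $\Delta_T=\partial_T(\mu_T)$. For $g\in G_{T_j}$ one has $\partial_T(g)=\partial_{T_j}(g)\prod_{i\neq j}\Delta_{T_i}$ in $\Z[G_T]$.
\end{lemma}

\begin{proof}
Part (a) implies (b): the factor $1-X^g$ kills a constant function, and then $\deg$ is bounded on both sides on the support of $\partial_T(g)$.

We prove (a) and (c) by induction. If $T=\{u\}$, then $\tau^s_T=c_{-1}^s$ and we use (\ref{eq:c}). Let $k\geq1$. Write $\mu_i=\mu_{T_i}$, let $g_i\in G_{T_i}$ be the class of $b|_{T_i}$, and set
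\begin{equation}\label{eq:phi}
\phi_i^\pm(y)=\sum_{j\in\Z}\tau^\pm_{T_i}(g_i+j\mu_i)\,y^j,\qquad D_i(y)=(1-y)\phi_i^\pm(y).
\end{equation}
The coefficients of $D_i$ are those of $\Delta_{T_i}$ at the elements $g_i+j\mu_i$. If $d_i\neq0$, then $D_i$ is a Laurent polynomial, and $\phi_i^{\eta\sgn d_i}$ is the expansion of $D_i/(1-y)$ in direction $\eta$. Subtracting the two expansions and using (a) for $T_i$, we get $D_i(1)=\sgn d_i$.

Summing first with the values $j_i=\ell_{u_i}$ fixed gives
$$\tau^s_T(b)=\sum_{j_1,\dots,j_k}c_{k-1}^{\pm}\Big(b_u-\sum_ij_i\Big)\prod_i\tau_{T_i}^{s_i}(g_i+j_i\mu_i).$$
Here $s_1=s\,\sgn\pi_1$. For $i>1$ we have $s_i=\eta_u\sgn d_i$, and $\eta_u$ is constant once $j_1$ is fixed. For either value of $\eta_u$ one has $(1-y)^{k-1}\prod_{i>1}\phi_i^{s_i}=\prod_{i>1}D_i$. Therefore
\begin{equation}\label{eq:rec}
\tau^s_T(b)=\text{the coefficient of $y^{b_u}$ in }\ \phi_1^{s\,\sgn\pi_1}\prod_{i>1}D_i .
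\end{equation}
It follows that $\tau^-_T(b)-\tau^+_T(b)=\sgn(\pi_1)\prod_{i>1}D_i(1)=1$.

The fibre of $\bigoplus_iG_{T_i}\to G_T$ over the class of $b$ consists of the tuples $(g_i+j_i\mu_i)_i$ with $\sum j_i=b_u$. They are pairwise distinct, because $\mu_i$ has infinite order for $i>1$. So (\ref{eq:rec}) says that $\tau_T^s$ descends to $G_T$, and that $F^s_T$ is the image of $F_{T_1}^{s\,\sgn\pi_1}\prod_{i>1}\Delta_{T_i}$. This proves (a), and (c) for $j=1$.

For $j>1$ use in addition that $(1-X^g)\Delta_{T_j}=(1-X^{\mu_j})\partial_{T_j}(g)$, and that $\mu_j$ and $\mu_1$ have the same image in $G_T$.
\end{proof}

\subsection{The contribution of an edge}

\begin{prop}\label{prop:edge}
Let $uv$ be an edge with sides $B\ni u$ and $C\ni v$. Then $P_x^{u,v}$ is a Laurent polynomial, and
$$\sgn(d)\big(P_x^{u,v}(1)-P^u_x(1)\big)=q^v_C(x).$$
\end{prop}

\begin{proof}
Abbreviate $\omega^s_B=\omega_B^s(\beta^*|_B,\ell|_B)$, and similarly for $C$. Comparing the rule (\ref{eq:rule}) for $(\Gamma,v)$, $(\Gamma,u)$ and $(B,u)$, we find:
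\begin{enumerate}
\item[(i)] if $d'_C\neq0$, then $W^v_B=\omega_B^{\epsilon_v\sgn(dd'_C)}$;
\item[(ii)] if $d_B\neq0$, then $W^v_B=\omega_B^{\eta^v_v\sgn d_B}$;
\item[(iii)] if $d_C\neq0$, then $W^u_B=\omega_B^{\epsilon_u\sgn(dd_C)}$.
\end{enumerate}
In each case the directions themselves agree. The same statements hold with $(B,u)$ and $(C,v)$ interchanged.

Assume first that $d_C=0$. Then the edge is of the second kind and $d=-d'_Bd'_C$. By (i), $\eta^v_u=-\epsilon_v$, and by (\ref{eq:rule}), $\eta^u_u=-\epsilon_v$ too. Since $d'_B\neq0$, the direction at $u$ and $\ell$ determine all directions on $B$. Hence $W_B^v=W^u_B$, so $W^{u,v}=W^u$, as required.

Now let $d_C\neq0$. Put $\theta=\sgn(dd_C)$ and $s=\epsilon_v\sgn d_C$, and let $\eta$ be the direction at $v$ given by $(C,v)$ and $s$. By (iii), $W^u_B=\omega_B^{\theta\epsilon_u}$. We claim that
\begin{equation}\label{eq:diff}
W^{u,v}-W^u=\big(\omega_B^{\theta\eta}-\omega_B^{\theta\epsilon_u}\big)\,\omega_C^s .
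\end{equation}

For an edge of the first kind, the left side is $(W^v_B-W^u_B)W^v_C$, and $\theta=\sgn d_B$. The symmetric form of (iii) gives $W^v_C=\omega^s_C$ and $\eta^v_v=\eta$. Then (ii) gives $W^v_B=\omega_B^{\theta\eta}$.

For an edge of the second kind, the left side is $(W^v_B-W^u_B)W^u_C$, and $dd'_Bd'_C<0$ by (\ref{eq:edge}). Thus $\eta=\epsilon_v\sgn(d_Cd'_C)$. By (i) and its symmetric form, $W^v_B=\omega_B^{\theta\eta}$ and $W^u_C=\omega_C^{-\epsilon_u\sgn d'_C}$. If $\epsilon_u=-\eta$, the latter is $\omega^s_C$. If $\epsilon_u=\eta$, both sides of (\ref{eq:diff}) vanish. This proves the claim.

Set $b=x^*|_C+A_C(\ell|_C)$, so that $\beta^*|_C=b-\ell_ue_v$. On the support of (\ref{eq:diff}) we have $\epsilon_u=-\eta$. Hence $\eta\ell_u\leq0$ and $\eta b_v\leq\eta\beta_v^*$. By Lemma \ref{lem:fin}(c) for $C$, the vector $\ell|_C$ takes finitely many values. The upper bound on $\eta\beta^*_v$ then bounds $\ell_u$, and Lemma \ref{lem:fin}(b) for $B$ shows that the support is finite.

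Finally we sum (\ref{eq:diff}). By Lemma \ref{lem:sum}(a), summation over $\ell|_{B\setminus u}$ turns the bracket into
$$\theta(\epsilon_u-\eta)/2=\theta\,c_{-1}^\eta(\ell_u).$$
By (\ref{eq:c}), summation over $\ell_u$ then replaces the factor $c^\eta_{\delta_v-2}(b_v-\ell_u)$ of $\omega_C^s$ by $c^\eta_{\delta_v-3}(b_v)$. Since $v$ has valency $\delta_v-1$ in $C$, what remains is $\theta$ times the function $W^v$ of the graph $C$. Its sum is $\theta\sgn(d_C)q^v_C(x)=\sgn(d)q^v_C(x)$.
\end{proof}

Thus $P_x$ is a Laurent polynomial. Write $R_\Gamma(x)=P_x(1)$, and extend $R$, $S$ and $\gamma$ additively to disconnected graphs. Choose \emph{any} root $v$, and let $\Gamma_w$ be the subtree formed by $w$ and its descendants. Grouping each edge in (\ref{eq:P}) with its vertex nearer to $v$, we obtain from Proposition \ref{prop:edge}
\begin{equation}\label{eq:rooted}
R_\Gamma=\sum_{w\in\V}q^w_{\Gamma_w}.
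\end{equation}
In particular, $R_\Gamma-q^v_\Gamma$ does not depend on $x^*_v$, and it equals $R_{\Gamma\setminus v}$ if $d_{\Gamma\setminus v}\neq0$.

\section{Proof of the algorithm}

We first show that $R_\Gamma-S_\Gamma$ is a polynomial in $x$. A residue computation then shows that it does not change when a vertex is removed.

\subsection{The torsion of a nondegenerate tree}
Let $(T,u)$ be admissible and let $\zeta:G_T\to\C^*$ be a non-trivial character. Since $(1-X^{g'})\partial_T(g)=(1-X^g)\partial_T(g')$, there is a unique number $F_T(\zeta)$ such that
$$\zeta(\partial_T(g))=(1-\zeta(g))\,F_T(\zeta)\qquad\text{for all }g\in G_T .$$
It depends continuously on $\zeta\neq1$. Put $\psi(z)=(e^z-1)/z=\exp\big(z/2+z^2/24+O(z^4)\big)$.

\begin{lemma}\label{lem:val}
{\rm(a)} For small $z\neq0$ one has $F_T(e^{z\deg})=-z^{-1}\prod_w\psi(m_wz)^{n_w}$. Consequently, the coefficients of $\partial_T(g)$ add up to $\deg g$.

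{\rm(b)} Fix the undecorated rooted tree and the numbers $\zeta(e_w)$. Then $F_T(\zeta)$ is given by one polynomial in $(a_w)$ for all admissible decorations for which $\zeta$ is a character of $G_T$.
\end{lemma}

\begin{proof}
The second assertion of (a) follows from the first by letting $z\to0$. For $T=\{u\}$ we have $F_T(\zeta)=1/(1-\zeta(e_u))$, and both parts are clear. Otherwise the $G_{T_j}$ generate $G_T$, so $\zeta$ is non-trivial on one of them. For any such $j$, Lemma \ref{lem:sum}(c) gives
$$F_T(\zeta)=F_{T_j}(\zeta)\prod_{i\neq j}\zeta(\Delta_{T_i}).$$
By induction, $\zeta(\Delta_{T_i})=d_i$ if $\zeta$ is trivial on $G_{T_i}$. Otherwise $\zeta(\Delta_{T_i})=(1-\zeta(e_u))F_{T_i}(\zeta)$. This proves (b).

For (a), note that $\zeta=e^{z\deg}$ restricts to $e^{\pi_iz\deg}$ on $G_{T_i}$, so we may take $j=1$. Put $\Psi_i=\prod_{w\in T_i}\psi(m_wz)^{n_w}$. By induction $F_{T_1}(\zeta)=-\Psi_1/(\pi_1z)$ and $\zeta(\Delta_{T_i})=d_i\,\psi(m_uz)\Psi_i$, the latter also when $\pi_i=0$. Multiplying these gives (a).
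\end{proof}

\begin{prop}\label{prop:top}
For every nondegenerate tree,
$$S_\Gamma(x)=-\frac{(K+2x)^2}{8}+\frac{\gamma_\Gamma}{24}+\frac1d\sum_{\chi\neq1}\chi(-x)\,\Theta(\chi),$$
where $\Theta(\chi)=F_{(\Gamma,v)}(\chi)/(1-\chi_v)$ for any vertex $v$ with $\chi_v\neq1$.
\end{prop}

\begin{proof}
Put $\Theta=\sgn(d)\widehat{\mathcal T}$. By (\ref{eq:nic}), we have to extend the first identity of (\ref{eq:known}) to all nondegenerate trees, and to prove the formula for $\Theta$.

Suppose that $\Gamma$ is negative definite. Then all directions equal $s$, so $F^-_{(\Gamma,v)}$ is the image of the Taylor expansion of $\prod_w(1-X^{e_w})^{n_w}$. Evaluate at the character $\chi\,t^{\deg}$ with $0<t<1$ and let $t\to1$. The formula for $\Theta$ then becomes the second identity of (\ref{eq:known}).

Now let the decorations vary. After multiplication by $d$, both sides of the first identity of (\ref{eq:known}) are polynomials in $a$, by (P1). On a class modulo $n\Z^\V$, where $n$ is the order of $\chi$, both sides of the formula for $\Theta$ are polynomials in $a$, by (P2) and Lemma \ref{lem:val}(b). The graph is negative definite whenever all $a_w$ are large. Such points of a congruence class are Zariski dense, so both identities hold in general.
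\end{proof}

\subsection{Second differences}

\begin{lemma}\label{lem:poly}
The function $R_\Gamma-S_\Gamma$ is a polynomial on $L'$.
\end{lemma}

\begin{proof}
Let $\nabla_v\varphi(x)=\varphi(x)-\varphi(x-E_v^*)$. It suffices to show that $\nabla_v^2R_\Gamma=\nabla_v^2S_\Gamma$ for each $v$, since a function on $\Z^\V$ which is affine in each variable is a polynomial. Root $\Gamma$ at $v$ and omit the subscript $(\Gamma,v)$.

By (\ref{eq:rooted}), $\nabla_vR_\Gamma=\nabla_vq^v_\Gamma$. Write $P^v_x(1)$ as a sum over $\ell$. The directions depend on $\ell$ but not on $x$, so $\nabla_v$ merely replaces $c_{\delta_v-2}$ by $c_{\delta_v-1}$ at the root. Hence
$$\nabla_vR_\Gamma(x)=\sgn(d)\sum_{j\in\Z}\tau^{\epsilon(j)\sgn d}(x+j\mu).$$
Therefore $\nabla_v^2R_\Gamma(x)$ is $\sgn(d)$ times the sum of the coefficients of $\partial(\xi)$ on the coset $x+\Z\mu$. Since $G/\Z\mu=H$, Fourier inversion and Lemma \ref{lem:val}(a) give
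$$\nabla^2_vR_\Gamma(x)=\frac{d'}{d}+\frac1d\sum_{\chi\neq1}\chi(-x)(1-\chi_v)F(\chi).$$
On the other hand, Proposition \ref{prop:top} gives
$$\nabla^2_vS_\Gamma(x)=\nu_{vv}+\frac1d\sum_{\chi\neq1}\chi(-x)(1-\chi_v)^2\,\Theta(\chi).$$
Here $\nu_{vv}=d'/d$. The terms with $\chi_v=1$ vanish in both sums, and the other terms agree.
\end{proof}

\subsection{Removing a vertex}\label{ss:res}
By an \emph{exponential polynomial} on $L'$ we mean a finite sum $\sum_\zeta\zeta(-x)Q_\zeta(x)$ over distinct characters $\zeta$ of $L'$, with polynomials $Q_\zeta$. The $Q_\zeta$ are uniquely determined, and we call $Q_1$ the \emph{polynomial component}.

\begin{lemma}\label{lem:remove}
If $\Gamma$ and $\Gamma\setminus v$ are nondegenerate, then $R_\Gamma-S_\Gamma=R_{\Gamma\setminus v}-S_{\Gamma\setminus v}$.
\end{lemma}

\begin{proof}
By (\ref{eq:rooted}), the difference of the two sides is $q^v_\Gamma-(S_\Gamma-S_{\Gamma\setminus v})$. By Lemma \ref{lem:poly} it is a polynomial. So it is enough to show that $q^v_\Gamma$ and $S_\Gamma-S_{\Gamma\setminus v}$ have the same polynomial component. We keep the notation of the previous proof, now with $d'\neq0$, and set $\kappa=K+2x$.

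Let $\Phi=\partial(\xi)/(1-X^\xi)^2$, and let $\Phi^s$ be its expansion on whose support $s\deg$ is bounded above. Its coefficients are $\Phi^s(g)=\sum_ic_{-1}^{s\,\sgn d'}(i)\,\tau^s(g-i\xi)$. By (\ref{eq:c}),
$$P^v_x(1)=\sum_{j\geq0}\Phi^{\sgn d}(x+j\mu)+\sum_{j<0}\Phi^{-\sgn d}(x+j\mu).$$

The group $\widehat G=\mathrm{Hom}(G,\C^*)$ is a finite union of copies of $\C^*$, and $\zeta\mapsto t=\zeta(\mu)$ is an unramified covering of $\C^*$ of degree $|d|$. The rational function
$$\rho(t)=\frac1{|d|}\sum_{\zeta(\mu)=t}\zeta(-x)\Phi(\zeta)$$
has the expansions $\sum_j\Phi^{\sgn d}(x+j\mu)t^j$ at infinity and $\sum_j\Phi^{-\sgn d}(x+j\mu)t^j$ at the origin. Hence $P_x^v(1)$ is minus the sum of the residues of $\rho(t)\,\mathrm dt/(t-1)$ at $0$ and $\infty$. By the residue theorem,
$$q^v_\Gamma(x)=\frac1d\sum_{\zeta_0\in\widehat G}\operatorname{Res}_{\zeta=\zeta_0}\ \zeta(-x)\,\Phi(\zeta)\,\frac{\mathrm dt}{t-1}.$$

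The poles lie in the finite set where $\zeta(\mu)=1$ or $\zeta(\xi)=1$. In the coordinate $\zeta=\zeta_0e^{z\deg}$ one sees that the residue at $\zeta_0$ is $\zeta_0(-x)$ times a polynomial in $x$. Distinct $\zeta_0$ give distinct characters of $L'$, so the polynomial component comes from $\zeta_0=1$ alone. By Lemma \ref{lem:val}(a) it equals
$$\frac1{dd'}\operatorname{Res}_{z=0}\ \frac{e^{-z\deg x}\prod_w\psi(m_wz)^{\delta_w-2}}{z^3\,\psi(-d\cdot z)}\,\mathrm dz .$$
We have $m_w=d\nu_{vw}$, $d'=d\nu_{vv}$ and $d\kappa_v=2\deg x-d-\sum_w(\delta_w-2)m_w$. The expansion of $\psi$ therefore turns this into
\begin{equation}\label{eq:mean}
\frac1{\nu_{vv}}\Big(\frac{\kappa_v^2}8+\frac{\sum_w(\delta_w-2)\nu_{vw}^2-1}{24}\Big).
\end{equation}

Now let $\nu'_{ww'}$ be the entries of $A_{\Gamma\setminus v}^{-1}$, extended by zero. Block inversion gives
$$\nu_{ww'}-\nu'_{ww'}=\frac{\nu_{vw}\nu_{vw'}}{\nu_{vv}},\qquad a_v-\sum_i\nu'_{u_iu_i}=\frac1{\nu_{vv}},$$
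where the $u_i$ are the neighbours of $v$. The coordinates $\kappa^*_w=2-a_w+2x_w^*$ are unchanged by restriction. Hence $-\kappa^2$ exceeds the corresponding quantity for $\Gamma\setminus v$ by $\kappa_v^2/\nu_{vv}$. Since the valency of each $u_i$ drops by one,
$$\gamma_\Gamma-\gamma_{\Gamma\setminus v}=\sum_w(\delta_w-2)\frac{\nu_{vw}^2}{\nu_{vv}}+\sum_i\nu'_{u_iu_i}-a_v=\frac{\sum_w(\delta_w-2)\nu_{vw}^2-1}{\nu_{vv}} .$$
By Proposition \ref{prop:top}, the polynomial component of $S_\Gamma-S_{\Gamma\setminus v}$ is thus (\ref{eq:mean}) as well.
\end{proof}

\subsection{End of the proofs} It may be impossible to remove the vertices of $\Gamma$ one by one through nondegenerate graphs. For this reason we first enlarge $\Gamma$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Attach to each vertex of $\Gamma$ a new end with Euler number $-n$, and call the result $\Gamma^+$. For $T'\subset T\subset\Gamma$, the graph formed by $T$ and the new ends at the vertices of $T'$ has determinant
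$$n^{|T'|}\det\big(A_T-n^{-1}\mathrm{Id}_{T'}\big),$$
where $\mathrm{Id}_{T'}$ is the diagonal projection onto $T'$. For large $n$ this is non-zero whenever $T=\Gamma$ or $T'=T$.

Remove the new ends from $\Gamma^+$ one at a time. Lemma \ref{lem:remove} applies at each step and gives $R_{\Gamma^+}-S_{\Gamma^+}=R_\Gamma-S_\Gamma$. Alternatively, remove the old vertices one at a time, and then the isolated new ones. Again all the graphs which occur are nondegenerate, and we reach the empty graph. So $R_{\Gamma^+}-S_{\Gamma^+}=0$, and hence $R_\Gamma=S_\Gamma$.

For the symmetry, replace $(x,\beta)$ by $(-K-x,-K-E-\beta)$. Then $\ell$ becomes $-E-\ell$, so all the $\epsilon_w$ and all directions change sign. Also $\beta_w^*$ becomes $\delta_w-2-\beta_w^*$. By (\ref{eq:c}) and $\sum_w(\delta_w-2)=-2$, the coefficients $W^v$ and $W^{u,v}$ are unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surg}]
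Choose the root in $J$. By Proposition \ref{prop:edge}, the right side equals $\sum_{w\in J}q^w_{\Gamma_w}$. By (\ref{eq:rooted}) this is $R_\Gamma-\sum_iR_{\Gamma_i}$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{Comparisons and examples}

\subsection{The graph is negative definite}
In this case all subgraph determinants are positive. So $\eta^v_w=\epsilon_v$, every edge is of the first kind, and $\fs_x=\sum_v\fs^v-\sum_{uv}\fs^u_B\fs^v_C$. Each side of an edge contains an end, and the number of components of a forest is the number of its vertices minus the number of its edges. This gives three cases.
\begin{enumerate}
\item[(I)] If $\beta_e^*<0$ for all ends, $\fs_x(\beta)$ is the number of components of $\{v:\beta_v\geq x_v\}$.
\item[(II)] If $\beta_e^*\geq0$ for all ends, $\fs_x(\beta)$ is the number of components of $\{v:\beta_v<x_v\}$.
\item[(III)] Otherwise, $-\fs_x(\beta)$ is the number of edges $uv$ with $\beta_u\geq x_u$ and $\beta_v<x_v$ for which the ends with $\beta_e^*<0$ are exactly those on the side of $u$.
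\end{enumerate}
Below we use repeatedly that $A_U^{-1}$ has positive entries for every subtree $U$.

\begin{prop}\label{prop:def}
Let $\Gamma$ be negative definite and $x=r_h$. Then only case {\rm(I)} contributes to $P_x$. If $\N\neq\emptyset$, then on the exponents which occur $\fs_x$ is the multiplicity $\fs$ of \ref{ss:old}, and $P_{x}(\bt_\N)$ is the polynomial part $P_h(\bt_\N)$ of \cite{LSz,LSzdiv}.
\end{prop}

\begin{proof}
For $\beta\in r_h+L$, the condition $\beta_v\geq x_v$ means $\beta_v\geq0$. Let $p_\beta\neq0$, so that $\beta_w^*\geq0$ for $w\notin\mathcal E$. In case (II) all $\beta_v$ are non-negative, so $\fs_x(\beta)=0$. An edge counted in (III) would have $\beta^*|_C\geq0$ and $\beta_u\geq0$. Then $A_C(\beta|_C)\geq0$, which contradicts $\beta_v<0$.

In case (I), $\beta$ is an exponent of the expansion at infinity. Put $Y(\beta)=\{v:\beta_v\geq0\}$. A component $U$ of $Y(\beta)$ without nodes would satisfy $0\neq A_U(\beta|_U)\leq0$, which is impossible. If two nodes of $Y(\beta)$ are joined by a string $U$, then $A_U(\beta|_U)\geq0$, so $U\subset Y(\beta)$. Hence the components of $Y(\beta)$ correspond bijectively to those of $Y(\beta)\cap\N$ in $\Gamma^{orb}$. The last assertion now follows from the theorem of \cite{LSzdiv} recalled in \ref{ss:old}.
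\end{proof}

\subsection{Cancellation of the higher multiplicities}
Let $\Gamma$ still be negative definite. For $\emptyset\neq Y\subset\V$, let $P_{h,Y}(\bt)$ be the sum of the terms with $Y(\beta)=Y$ in the expansion of $f_h$ at infinity. The terms of multiplicity at least $2$ are those with disconnected $Y$. The next statement is a polynomial counterpart of the convexity property of counting functions in \cite{LNNsurg}.

\begin{thm}\label{thm:cancel}
Let $u$ and $w$ lie in different components of $Y$. Let $\mathcal B$ be the union of those components of $\Gamma\setminus[u,w]$ which are attached to interior vertices of $[u,w]$. Then $P_{h,Y}(\bt)$ vanishes after the substitution $t_j=1$, $j\in\mathcal B$.
\end{thm}

\begin{proof}
Choose $v\in[u,w]\setminus Y$. By inclusion--exclusion, $P_{h,Y}$ is an alternating sum, over the sets $J$ with $Y\subset J\subset\V\setminus v$, of the truncations of the expansion defined by $\beta|_J\geq0$ and $\beta_v<0$. We treat one such truncation.

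Let $\bar J$ be the smallest subtree containing $J$, and let $U$ be the component of $\Gamma\setminus J$ containing $v$. Call a component of $\Gamma\setminus\bar J$ \emph{free} if it is attached to a vertex $z\in U\cap\bar J$. Then $U$ is the union of $U\cap\bar J$ and the free components, and the latter lie in $\mathcal B$. Each such $z$ has at least two neighbours in $\bar J$, so it carries at most $\delta_z-2$ free components.

Fix the $E$-coordinates of $\beta$ outside the free components, with $\beta|_J\geq0$ and $\beta_v<0$. It suffices to show that the sum of the coefficients over the remaining coordinates is zero. This sum is a constant times a product over $z\in U\cap\bar J$. The factor of $z$ is a coefficient of $(1-y)^{\delta_z-2}\prod_i\phi^+_i(y)$, where $i$ runs over the free components at $z$, in the notation of (\ref{eq:phi}). There are at most $\delta_z-2$ of them and $(1-y)\phi_i^+=(1-y)\phi_i^-$. So the sum is unchanged if all the free components are expanded at the origin instead.

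A non-zero term of the new sum would have $\beta^*|_U\geq0$. All neighbours of $U$ lie in $J$, so $A_U(\beta|_U)\geq0$. This contradicts $\beta_v<0$.
\end{proof}

Combined with Theorem \ref{thm:main}, this gives $\sum_Y\alpha(Y)P_{h,Y}(1)=\sw^{norm}_h(M)$ for \emph{every} function $\alpha$ which equals $1$ on connected sets. The choice $\alpha\equiv1$ is the theorem of \cite{LNNdual}.

If $\Gamma^{orb}$ is a bamboo, we may take $u$ and $w$ to be nodes, and then $\mathcal B$ contains no node. This recovers the identity $P_h(\bt_\N)=P_h^+(\bt_\N)$ of \cite{LSzdiv}. The example with three trefoils in \cite{LSzdiv} shows that the substitution cannot be omitted in general.

\subsection{Two indefinite examples}\label{ss:ex}

\subsubsection{} Let $\Gamma$ have two adjacent nodes $u$ and $v$. The node $u$ has Euler number $-1$ and carries two ends with Euler numbers $-2$ and $+3$. The node $v$ has Euler number $-2$ and carries two ends with Euler numbers $-2$ and $-3$. Then $(d_B,d'_B)=(-5,-6)$, $(d_C,d'_C)=(7,6)$ and $d=1$, so $uv$ is of the second kind. Moreover $\Sign(\Gamma)=-2$ and $K^2=46$.

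The regular fibres of the two Seifert pieces have linking matrix with entries $\nu_{uu}=-42$, $\nu_{uv}=-36$, $\nu_{vv}=-30$, which is indefinite. For a minimal definite plumbing tree, the Seifert pieces correspond to the nodes \cite{Neu}, so this matrix would be definite. Hence neither $M$ nor $-M$ is a singularity link.

Take $x=0$. Reduced to the variable $t=t_v$, the zeta-function is
$$-t^{-23}\,\frac{(1-t^{30})(1-t^{36})}{(1-t^{10})(1-t^{15})(1-t^{12})(1-t^{18})}.$$
By Remark \ref{rk:div}, its quotient is $-(t^{-23}+t^{-13}+t^{-11}+t^{-8}+t^{-5}+t^{-3}+t^{-1})$, so $q_\Gamma^v(0)=-7$. Among the other terms of (\ref{eq:rooted}), the $(+3)$-vertex contributes $-1$ and the rest vanish. Theorem \ref{thm:main} reads $-8=-6-\lambda(M)$, that is, $\lambda(M)=2$. This agrees with the additivity of the Casson invariant under splicing, since $M$ is a splice of $-\Sigma(2,3,7)$ and $-\Sigma(2,3,5)$.

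\subsubsection{} The smallest graph with vanishing subdeterminants consists of two adjacent vertices $u,v$ with Euler numbers $0$. Here $M=S^3$, $d=-1$, $\Sign(\Gamma)=0$, $\beta_u^*=-\beta_v$ and $\beta_v^*=-\beta_u$. The rule (\ref{eq:rule}) gives $W^{u,v}=c_{-1}^{-\epsilon_u}(-\beta_u)\,c_{-1}^{-\epsilon_v}(-\beta_v)$, whence
$$P_x(\bt)=-\frac{t_u^{x_u}-t_u}{1-t_u}\cdot\frac{t_v^{x_v}-t_v}{1-t_v}.$$
Indeed, $P_x(1)=-(1-x_u)(1-x_v)=-(K+2x)^2/8$.

\subsection{A question about $P_x$}
The polynomial $P_x$ is attached to the pair $(\Gamma,x)$, and we have interpreted topologically only its value at $1$. The variables of the nodes correspond to the Seifert pieces of $M$, which suggests the following.
\begin{center}
\emph{How does $P_x(\bt_\N)$ change under the moves of the plumbing calculus?}
\end{center}

\end{document}
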